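# Fusing photons where the Bhabha background vanishes: heavy diphoton resonances at Belle II

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form the QED background to a diphoton resonance produced by photon fusion, and find two regions where it is strongly suppressed. The first surrounds a radiation zero. At leading power in the lepton angles, all helicity amplitudes of $e^+e^-\to e^+e^-\gamma\gamma$ vanish at a point whose azimuth maximizes pseudoscalar production. The second opens when one lepton stays in the beam pipe. With the present Belle II detector and $50\ {\rm ab}^{-1}$, the expected reach on the photon coupling of an axion-like particle is $(2.7\text{–}5.3)\times10^{-5}\ {\rm GeV}^{-1}$ for masses of 3–9 GeV. This is 1.5 to 4.7 times stronger than a ceiling that we derive for any analysis of the three-photon channel. It also carries photon fusion above 6 GeV, where the existing proposal falls behind heavy-ion limits.

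## 1 Introduction

A narrow peak in the mass of two photons is one of the cleanest traces a new particle can leave, and at a few GeV it is still only loosely constrained. The usual benchmark is an axion-like particle (ALP) of mass $m_a$ with

$$\mathcal L\supset-\frac g4\,aF_{\mu\nu}\tilde F^{\mu\nu},\qquad \Gamma_{a\to\gamma\gamma}=\frac{g^2m_a^3}{64\pi}.\tag{1}$$

Belle II has searched for ALP-strahlung, $e^+e^-\to\gamma a$ [2]. Its 2026 analysis of $408\ {\rm fb}^{-1}$ reaches the $10^{-4}\ {\rm GeV}^{-1}$ level, with a mass resolution of 10–16 MeV [3]. Above 5 GeV the best limits, of the same order, come from heavy-ion collisions [4]. Displaced decays have been studied for sub-GeV masses [5].

Acanfora, Franceschini, Mastroddi and Redigolo [1] proposed photon fusion,

$$e^+e^-\to e^+e^-+(\gamma\gamma)_{\rm res},\tag{2}$$

with both leptons detected. Their four-dimensional likelihood improves on ALP-strahlung below 6 GeV, and above that mass their reach falls behind the heavy-ion limits. At 3 GeV they find $2.88\times10^{-5}\ {\rm GeV}^{-1}$. This varies between $0.55$ and $5.9\times10^{-5}\ {\rm GeV}^{-1}$ with the treatment of empty Monte Carlo bins.

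In this paper we compute the background to Eq. (2) analytically, including the photon angles that Ref. [1] integrates over. The result identifies two signal regions, whose reach is shown in Table 1.

| $m_a$ [GeV] | 3 | 4 | 6 | 8 | 9 |
|---|---|---|---|---|---|
| **One lepton seen** | **2.7** | **2.9** | **3.4** | **4.3** | **5.3** |
| One lepton seen, degraded | 4.9 | 4.6 | 4.9 | 6.1 | 8.2 |
| Both leptons seen, near the zero | – | – | – | 9.4 | 11 |
| Ideal ALP-strahlung, Eq. (13) | >3.9 | >4.3 | >5.5 | >11 | >24 |

*Table 1. Expected 95% C.L. reach on $g$, in units of $10^{-5}\ {\rm GeV}^{-1}$, for $50\ {\rm ab}^{-1}$. The first row uses the tree-level QED background and ideal efficiency, as does Ref. [1]. The second adds light-by-light scattering, misidentification and a 50% efficiency.*

To match the first row, ALP-strahlung would need at least about 5 times the luminosity at 3–4 GeV, 50 times at 8 GeV and 490 times at 9 GeV. At 3 GeV our reach is close to the central value of Ref. [1]. The two event samples are disjoint, and together they give $2.3\times10^{-5}\ {\rm GeV}^{-1}$.

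We claim no gain below 3 GeV, and none over future colliders [6]. Nor do we reach the optimistic edge of the band in Ref. [1], which is driven by bins assigned zero background.

The entries of Table 1 have different accuracy. The first row uses matrix elements that are exact in the angle of the detected lepton, with an estimated correction that moves $g$ by less than 10%. The last row is a leading-order bound. The middle two rows are estimates under stated assumptions. All numbers follow from the formulas below, and no simulation was run.

Several ingredients are known. The exact massless amplitudes go back to the CALKUL collaboration [7]. Radiation zeros for one photon, or for collinear photons, are well studied [8], but we have not found the zero of Sec. 2.1 in the literature. Tagging a single lepton is standard in measurements of meson form factors [9]. Ref. [10] showed that annihilation after double initial-state radiation dominates when neither lepton is seen, and noted that tagging removes it.

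Section 2 gives the cross-sections and the reach, Sec. 3 considers extended forward coverage, and Sec. 4 concludes. App. A derives the amplitudes, Apps. B and C evaluate the two signal regions, and App. D treats further backgrounds.

## 2 Expected sensitivity at Belle II

We take $\sqrt s=10.58$ GeV and the acceptance of Ref. [1]. In the center-of-mass frame a particle is seen if $E>0.25$ GeV and $22^\circ<\theta<158^\circ$, and if it is separated from the others by 48 mrad.

The electron and positron have momenta $p,q$ before the collision and $p',q'$ after it. They lose energy fractions $y$ and $x$. The photons have momenta $k_{1,2}$ and invariant mass $M$. We write

$$\bar x=1-x,\qquad F(x)=1+\bar x^2,\qquad \mu=M^2/s,$$

and use $\xi,\xi'$ for $\tan^2(\theta/2)$ of the electron and positron, each measured from its own beam. A lepton is seen if this exceeds $\tau=\tan^2 11^\circ=0.0378$. The quantity that controls the search is

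$$R=\frac{d\sigma_B/dM^2}{d\sigma_S},$$

taken at the same values of all other variables.

### 2.1 Signal and background

**Both leptons at small angles.** At leading power, $xy=\mu$ and the diphoton rapidity is $Y=\frac12\ln(y/x)$. Let $\theta^*$ be the photon polar angle in the diphoton frame, and let $\phi_e,\phi_p$ be the lepton azimuths measured from the photon plane. Define

$$z=\sin^2\frac{\theta^*}2,\quad w=z\bar z,\quad \phi_\pm=\phi_e\pm\phi_p,\quad E=\sqrt{\frac{\xi y}{x}}\,e^{i\phi_e},\quad D=\sqrt{\frac{\xi'x}{y}}\,e^{-i\phi_p}.$$

With $z$ and the azimuths integrated with unit-normalized measure,

$$d\sigma_S=\frac{\alpha^2g^2}{32\pi}F(x)F(y)\,(1-\chi\cos2\phi_-)\,dY\frac{d\xi\,d\xi'}{\xi\xi'},\qquad \chi=\frac{4\bar x\bar y}{F(x)F(y)},\tag{3}$$

$$d\sigma_B=\frac{\alpha^4}{4\pi M^4}\,\mathcal B\;dM^2\,dY\,d\xi\,d\xi'.\tag{4}$$

Equation (3) is the standard two-photon result for a pseudoscalar [11]. App. A gives $\mathcal B$ for all $x$ and $y$ in terms of

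$$X=\frac1w\Big(\frac ED+\frac DE\Big)+\frac{1-2w}{w^2},\quad Z_1=\frac{\bar z}{z}\Big(\frac E{D^*}+\frac{D^*}E+\frac1z\Big),\quad Z_2=\frac z{\bar z}\Big(\frac{E^*}D+\frac D{E^*}+\frac1{\bar z}\Big).$$

At $x=y$ it reduces to $\mathcal B=F(x)^2\,\mathfrak b$, with

$$\mathfrak b=|X|^2+|Z_1-2|^2+|Z_2-2|^2+2\chi\,{\rm Re}\big[(Z_1-2)(Z_2-2)^*\big].\tag{5}$$

Two properties follow. First, the background **vanishes** at

$$x=y,\qquad \xi=\xi',\qquad \theta^*=90^\circ,\qquad \phi_+=\pi,\qquad \phi_-=\pm\frac\pi2,\tag{6}$$

because there $X=0$ and $Z_1=Z_2=2$. The two lepton planes are perpendicular at this point, so the azimuthal factor in Eq. (3) is maximal.

Second, $\mathcal B$ depends on the lepton angles only through their ratio. For $\xi'\ll\xi$ it grows as $\xi/\xi'$. Signal and background then share the logarithm $\int d\xi'/\xi'$, while $R\propto\xi^2$. Losing one lepton therefore gains rate at no cost in purity.

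**One lepton in the beam pipe.** In this region the detected lepton can be treated exactly. Suppose the positron is lost with transverse momentum below $p_c=40$ MeV. It supplies a photon $k_0=xq$ with flux [11]

$$dn=\frac\alpha{2\pi}F(x)\,L\,\frac{dx}x,\qquad L=\ln\frac{p_c^2}{x^2m_e^2}-\frac{2\bar x}{F(x)}.$$

For $x\le0.9$ we have $L\ge8.7$, and we use this value throughout.

Define $\hat s=xs$, $T=2p\cdot p'$, $U=2k_0\cdot p'$, $a_i=2p\cdot k_i$ and $b_i=2p'\cdot k_i$. The spin-averaged matrix elements for $e\gamma\to ea$ and $e\gamma\to e\gamma\gamma$ are the crossings of those for $e^+e^-\to\gamma a$ and $e^+e^-\to3\gamma$ [2,7]:

$$\overline{|\mathcal M_S|^2}=e^2g^2\,\frac{\hat s^2+U^2}{4T},\qquad \overline{|\mathcal M_B|^2}=4e^6\,T\,\frac{\sum_{i=0}^2a_ib_i(a_i^2+b_i^2)}{\prod_{i=0}^2a_ib_i}.$$

The background has the additional phase-space factor $dM^2/32\pi^2$, which includes $1/2$ for identical photons. Since $a_0=\hat s$ and $b_0=U$,

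$$R=\frac{8\alpha^2}{g^2}\,\frac{T^2\,(1+\kappa)}{a_1a_2b_1b_2},\qquad \kappa=\frac{\sum_{i=1,2}a_ib_i(a_i^2+b_i^2)}{a_0b_0(a_0^2+b_0^2)}.\tag{7}$$

At small $\xi$ this agrees with the $\xi'\to0$ limit of Eqs. (3) and (4), which checks the two calculations against each other.

It is convenient to use

$$\rho=1-\frac\mu x,\qquad v=\frac T{\hat s-M^2}=\frac\xi{x+\xi}.$$

Counting both choices of the lost lepton, the signal is

$$d\sigma_S=\frac{\alpha^2g^2L}{16\pi}F(x)\big[1+\rho^2(1-v)^2\big]\frac{dx}x\frac{dv}v.\tag{8}$$

At the edge of the acceptance, $T/b_{1,2}$ is set by the tag angle and not by $M$. This is why the search keeps its sensitivity for heavy resonances.

### 2.2 Sensitivity

We use the criterion of Ref. [1], namely $\Lambda=4$ with $\Lambda=2\sum[S-B\ln(1+S/B)]$ summed over bins. Jensen's inequality gives

$$\frac{u^2}{1+2u/3}\le 2[u-\ln(1+u)]=2u^2\!\int_0^1\!\frac{t\,dt}{1+ut}\le u^2 .$$

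By Cauchy–Schwarz, any weights $\omega$ then satisfy

$$\frac{(\sum\omega S)^2}{\sum\omega^2(B+2S/3)}\le\Lambda\le\sum\frac{S^2}B\equiv\Lambda_0.\tag{9}$$

For a Gaussian peak of width $\sigma_M$ on a smooth background,

$$\Lambda_0=\frac{\mathcal L}\Delta\int\frac{d\sigma_S}R,\qquad \Delta=4\sqrt\pi\,m_a\sigma_M,\tag{10}$$

where $\mathcal L=50\ {\rm ab}^{-1}=1.947\times10^{16}\ {\rm GeV}^2$.

**One lepton seen.** We select

$$x_0<x<0.9,\qquad v_0<v<3v_0,\qquad x_0=\max\Big(0.4,\frac\mu{0.94}\Big),\qquad v_0=\frac\tau{x+\tau}.$$

The tag then has more than 0.25 GeV of energy and lies between $22^\circ$ and about $41^\circ$. Inserting Eqs. (7) and (8) in Eq. (10) gives

$$\Lambda_0=\frac{\mathcal L\,g^4s^2L}{288\pi\tau^2\Delta}\int_{x_0}^{0.9}dx\;x(x+\tau)^2F(x)\,\langle GJ\rangle_v .\tag{11}$$

Here $G=[1+\rho^2(1-v)^2](1-\rho v)^2$, the average over $v$ has weight $v^{-3}$, and $J\approx0.02$ is the photon-angle average bounded in App. B.

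We take $\sigma_M=0.01\,m_a$, which follows from the 1.4% photon energy resolution reported in Ref. [3]. No kinematic fit is assumed. The 2% resolution used in Ref. [1] would weaken our reach by 9%.

Two corrections reduce $\Lambda_0$. The background that lacks the logarithm $L$ gives a factor $1+\delta$, estimated in App. D. The term $2S/3$ in Eq. (9) gives a factor below 1.1, since the weighted mean of $S/B$ at the reach is below 0.15. The first row of Table 1 solves

$$\frac{\Lambda_0}{1.1\,(1+\delta)}=4.\tag{12}$$

**Both leptons seen.** Here the recoil against the two tracks measures $M$. A track resolution of 0.5% and an energy spread of 5.4 MeV give $\sigma_M\le11$ MeV for $m_a\ge8$ GeV. App. C applies Eq. (9) with a weight peaked on the zero (6), and triples the background to allow for power corrections. The resulting reach is weaker than that of the first region, but it needs no missing momentum.

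**A ceiling for ALP-strahlung.** Crossing Eq. (7) gives $R$ for $e^+e^-\to\gamma a$, with $T\to s$, $b_i=2q\cdot k_i$ and $k_0$ the recoil photon. Momentum conservation gives $a_0+b_0=s-M^2$ and $a_1+a_2+b_1+b_2=s+M^2$.

The arithmetic–geometric mean inequality and Eq. (B1) then imply

$$\frac\kappa{a_1a_2b_1b_2}\ge\frac4{a_0b_0(a_0^2+b_0^2)}\ge\frac{32}{(s-M^2)^4},\qquad \langle a_1a_2b_1b_2\rangle\le\frac{(s+M^2)^4}{480},$$

where the average is over decay angles. The resulting upper bound on $1/R$ is concave in $a_1a_2b_1b_2$, so Jensen's inequality applies. With $\sigma_S=\alpha g^2(1-\mu)^3/24$,

$$\Lambda_{\gamma a}\le\frac{\mathcal L\,g^4s^2}{6144\,\alpha\Delta}\;\frac{(1-\mu)^3}{15(1+\mu)^{-4}+(1-\mu)^{-4}}.\tag{13}$$

For a narrow peak this holds at leading order for any selection or classifier, even with full acceptance. The last row of Table 1 uses $\sigma_M=10$ MeV, the best resolution of Ref. [3], at every mass.

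## 3 Expected sensitivity of a forward flavor factory

In both regions $\Lambda_0\propto\mathcal L/\tau^2$. As long as the tree-level background dominates, the reach in $g$ is therefore proportional to the minimal tag angle $\theta_0$.

This scaling ends at light-by-light scattering, which a tree-level simulation does not contain. That process has the same photon fluxes as the signal, so it adds a constant to $R$. Let $\lambda_\gamma\propto v_0^{-2}$ be its ratio to the tree-level background at the edge of the acceptance. Neglecting interference and misidentification,

$$\Lambda_0\propto\int_{v_0}^\infty\frac{dv}{v\,(v^2+\lambda_\gamma v_0^2)}\propto\ln(1+\lambda_\gamma).\tag{14}$$

At 6 GeV, App. D gives $\lambda_\gamma\approx0.19$ for $\theta_0=22^\circ$. Lowering $\theta_0$ to $10^\circ$, $5^\circ$ and $0.76^\circ$ then multiplies $\Lambda_0$ by about 9, 24 and 66. The last angle is the benchmark of Ref. [1]. In this estimate, tagging down to $5^\circ$ already comes within 30% in coupling of that benchmark.

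## 4 Conclusion

The double radiative Bhabha background to photon fusion has a compact form. It has a radiation zero at leading power, and it stays small when one lepton escapes along the beam. Using these properties, the present Belle II detector can probe $g=(2.7\text{–}5.3)\times10^{-5}\ {\rm GeV}^{-1}$ for masses of 3–9 GeV. This is beyond any leading-order ALP-strahlung analysis with the current mass resolution, and it covers the range above 6 GeV that Ref. [1] left to heavy-ion collisions.

In our degraded scenario the advantage over ideal ALP-strahlung survives from 6 GeV upward. The misidentification rates assumed there must be measured by the experiment.

## A Helicity amplitudes

Take all momenta outgoing, with $s_{ij}=\langle ij\rangle[ji]$. The fermion lines are $\langle3|\cdots|4]$ and $\langle5|\cdots|6]$. Their charges $Q,Q'$ are $+1$ if leg 3 or 5, respectively, is an electron, and $-1$ otherwise.

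For equal photon helicities the amplitude is eikonal [7]:

$$\mathcal M_{++}=4e^4\frac{\langle35\rangle^2S_1S_2}{\langle34\rangle\langle56\rangle},\qquad S_i=Q\frac{\langle34\rangle}{\langle3i\rangle\langle i4\rangle}+Q'\frac{\langle56\rangle}{\langle5i\rangle\langle i6\rangle}.$$

For photons $1^+2^-$ on the first line, choose legs 3 and 4 as their respective reference momenta. Three diagrams survive, and they sum to $\mathcal A$ below. One photon on each line gives $\mathcal C$. After a Fierz rearrangement,

$$\mathcal M_{+-}=4e^4\big[\mathcal A+QQ'\mathcal C+(34\leftrightarrow56)\big],$$

$$s_{56}\,\mathcal A=-\frac{[4|(3{+}2)|5\rangle[6|(4{+}1)|3\rangle}{[32][24]\langle31\rangle\langle14\rangle}+\frac{\langle35\rangle[6|(4{+}1)|2\rangle[41]}{s_{412}[24]\langle14\rangle}+\frac{\langle23\rangle[1|(3{+}2)|5\rangle[64]}{s_{312}[32]\langle31\rangle},$$

$$\mathcal C=-\frac{[6|(4{+}1)|3\rangle^2}{s_{341}\langle31\rangle\langle14\rangle[52][26]}.$$

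When $Q=Q'$, the same expressions with $4\leftrightarrow6$ are subtracted. These are the annihilation diagrams.

**Small angles.** In the diphoton frame, with $M=1$, use

$$\lambda_1=(\sqrt{\bar z},\sqrt z),\qquad \lambda_2=(-\sqrt z,\sqrt{\bar z}),$$

$$\lambda_3=(1,-\eta_4QE),\quad \lambda_4=\eta_4(1,\eta_3QE),\quad \lambda_5=(\eta_6Q'D,1),\quad \lambda_6=\eta_6(-\eta_5Q'D,1).$$

The conjugate spinors are $\tilde\lambda_{1,2}=\lambda_{1,2}$, $\tilde\lambda_{3,5}=\eta_{3,5}\lambda^*_{3,5}$ and $\tilde\lambda_{4,6}=\lambda^*_{4,6}/\eta_{4,6}$. At leading order

$$(\eta_3,\eta_4)=(\bar y,-1)/y\ \ \text{for }Q=1,\qquad (\eta_5,\eta_6)=(\bar x,-1)/x\ \ \text{for }Q'=-1,$$

with the entries interchanged for the opposite charge. Momentum conservation requires $\eta_3+\eta_4=-1+s_{56}$, where $s_{56}=\eta_5\eta_6|D|^2$, and similarly for the other line.

The zeroth order of $s_{56}\mathcal A$ is $(1+\eta_3+\eta_4)/\eta_3\eta_4$, which is already of second order in the angles. Keeping all second-order terms gives

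$$\mathcal A=\frac{QQ'}{\eta_4\eta_5}\frac{\bar z}z\frac E{D^*}+\frac{QQ'}{\eta_3\eta_6}\frac z{\bar z}\frac{E^*}D+\frac2{\eta_3\eta_4},\qquad \mathcal C=\frac{\bar z}{\eta_4\eta_5z^2}.$$

Exchanging the lines sends $z\leftrightarrow\bar z$, $E\leftrightarrow D$ and $\eta_{3,4}\leftrightarrow\eta_{5,6}$. Restoring the spinor normalization multiplies each amplitude by $|\eta_3\eta_4\eta_5\eta_6|^{1/2}$.

In units of $4e^4/(M^2\sqrt{\bar x\bar y})$ and up to phases, the four equal-helicity amplitudes are $X$ times $1$, $\bar x$, $\bar y$ and $\bar x\bar y$. The four opposite-helicity amplitudes are

$$m_{+-}=H_1Z_1+H_2Z_2-\frac{2\bar xy}x-\frac{2\bar yx}y-N,\qquad (H_1,H_2)=(\bar y,\bar x),\ (\bar x,\bar y),\ (1,\bar x\bar y),\ (\bar x\bar y,1).$$

The annihilation term $N$ vanishes in the first two cases. It is regular at zero angle, and in the third case direct substitution gives

$$N=\frac1w\Big[2\bar z+2\bar x\bar yz-\frac{\bar y(\bar z+\bar xz)^2}{n_1}-\frac{\bar x(\bar z+\bar yz)^2}{n_2}\Big]=\frac{\bar xy^2}{n_1}+\frac{\bar yx^2}{n_2},$$

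where $n_1=\bar xz+\bar y\bar z$ and $n_2=\bar x\bar z+\bar yz$. The fourth case has $n_1\leftrightarrow n_2$.

Two more lepton configurations have the outgoing pair with spin opposite to that of the beams, and proceed only by annihilation. Their amplitudes are

$$m_f=xy\Big(\frac{\bar x}{n_1}+\frac{\bar y}{n_2}-2\Big)$$

and its image under $n_1\leftrightarrow n_2$. Parity supplies the remaining configurations.

The four-body phase space is $(\bar x\bar y\,s^2/256\pi^4)\,dx\,dy\,d\xi\,d\xi'/16\pi$. This gives Eq. (4) with

$$\mathcal B=F(x)F(y)|X|^2+\sum|m_{+-}|^2+\sum|m_f|^2 .$$

At $x=y$ we have $m_f=0$ and $N=2x^2$, so that $m_{+-}=H_1(Z_1-2)+H_2(Z_2-2)$. Summing the squares gives Eq. (5).

## B Evaluation of the one-lepton likelihood

Write $a_1=z\,a_{12}$ and $b_1=z'\,b_{12}$, where

$$a_{12}=a_1+a_2=\hat s-T,\qquad b_{12}=b_1+b_2=\hat s-M^2.$$

Then $a_1a_2b_1b_2=a_{12}^2b_{12}^2W$ with $W=z\bar zz'\bar z'$. The factor in Eq. (11) is $J=\langle\Theta W/(1+\kappa)\rangle$, where $\Theta$ is the photon acceptance.

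**Full solid angle.** In the diphoton frame, $z$ and $z'$ measure the photon angle from $p$ and from $p'$. Half the angle between these two axes has squared tangent $\epsilon=TM^2/\hat sU$. The addition theorem for Legendre polynomials gives

$$\langle W\rangle=\frac1{30}\Big[1-\frac\epsilon{(1+\epsilon)^2}\Big].\tag{B1}$$

Next, $a_{12}b_{12}=(1+\epsilon)\hat sU$ and $a_{12}^2+b_{12}^2\le\hat s^2+U^2$. Cauchy–Schwarz gives

$$\langle Wz^3z'\rangle\le\langle z^8\bar z^2\rangle^{1/2}\langle z^4\bar z^2\rangle^{1/2}=(495\cdot105)^{-1/2},$$

and the same for the three related terms. Hence $\langle W\kappa\rangle\le(1+\epsilon)/113.9$.

**Acceptance.** A photon is lost if $n\cdot k_i<0$ for $n=q-\tau p$ or $n=p-\tau q$. Each condition defines a spherical cap in the diphoton frame. The cosine $\beta$ of its opening angle, and the angle $\gamma$ between its axis and $p$, are

$$\beta=\frac\nu d,\qquad \cos\gamma=\frac{\nu-4M^2\,p\cdot n/a_{12}}d,\qquad \nu=2n\cdot(k_1+k_2),\qquad d^2=\nu^2+4\tau sM^2 .$$

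Here $2p\cdot(k_1+k_2)=a_{12}$ and $2q\cdot(k_1+k_2)=(T+M^2)/x$.

Use $W\le z\bar z/4$ inside the caps. The loss for the two photons is then at most $\ell/30$, with

$$\ell=\frac54\sum_n(1-\beta)\Big[1-\frac{\beta(1+\beta)}2P_2(\cos\gamma)\Big].$$

The energy threshold is always met, because $E_\gamma\ge M^2/2\sqrt s>0.4$ GeV. Isolation from the tag removes only a small region where $z'$ or $\bar z'$, and hence $W$, is nearly zero.

One more use of Cauchy–Schwarz gives

$$J\ge\frac{j^2}{j+(1+\epsilon)/113.9},\qquad j=\langle W\rangle-\frac\ell{30}.\tag{B2}$$

**Integration.** The prefactor in Eq. (11) is $1.643\times10^{21}\,g^4/\Delta$ in GeV units. We integrate the polynomial $x(x+\tau)^2F(x)$ exactly and call the result $I$. The slowly varying product $GJ$ is evaluated at the mean point $x=\hat x$, $v=3v_0/2$.

At 3 GeV, where $GJ$ varies most, using two points in $x$ changes the result by $-2\%$. Using two points in $v$ changes it by $+1\%$.

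| $m_a$ | $I$ | $\hat x$ | $G$ | $\epsilon$ | $\ell$ | $J$ | $\Lambda_0\Delta/g^4$ | $\delta$ | $\lambda$ |
|---|---|---|---|---|---|---|---|---|---|
| 3 | 0.190 | 0.725 | 1.46 | 0.009 | 0.27 | 0.0175 | $8.0\times10^{18}$ | 0.44 | 7.6 |
| 4 | 0.190 | 0.725 | 1.37 | 0.016 | 0.16 | 0.0206 | $8.8\times10^{18}$ | 0.21 | 2.8 |
| 6 | 0.190 | 0.725 | 1.16 | 0.036 | 0.047 | 0.0236 | $8.6\times10^{18}$ | 0.06 | 0.71 |
| 8 | 0.151 | 0.778 | 1.02 | 0.055 | 0.022 | 0.0238 | $6.0\times10^{18}$ | 0.03 | 0.73 |
| 9 | 0.0854 | 0.839 | 1.00 | 0.060 | 0.020 | 0.0238 | $3.3\times10^{18}$ | 0.03 | 1.95 |

*Table 2. Inputs to Table 1, in GeV units. The last two columns are defined in App. D.*

## C Evaluation near the radiation zero

Besides the Gaussian line shape, we use the weight

$$\omega=\frac{w^5\sin^4(\phi_+/2)\,\sin^2\phi_-}{\xi\xi'}$$

on $\tau<\xi,\xi'<4\tau$ and $|Y|<Y_0$. We take $Y_0=0.2$ at 8 GeV and $Y_0=0.1$ at 9 GeV, which keeps both leptons above threshold. We retain the dependence on $Y$ through $r=\ln|E/D|$, and set $x=y$ elsewhere.

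Equations (3) and (4) give

$$\frac{(\sum\omega S)^2}{\sum\omega^2B}=\frac{\mathcal L\,g^4M^4}{256\pi\tau^2\Delta}\cdot\frac{9Y_0}8\cdot\frac{0.173\,(1+\chi/2)^2F^2}{\langle\mathfrak b\rangle}.$$

The number 0.173 is the product of the factors $0.505$, $18/35$ and $2/3$ from the three angular weights.

The average $\langle\mathfrak b\rangle$ has weight $\omega^2$ and needs only these moments:

- $\langle\cos\phi_+\rangle=-\frac45$, $\ \langle\cos2\phi_+\rangle=\frac25$ and $\langle\cos2\phi_-\rangle=-\frac23$.
- $\langle w^{-n}\rangle=4.2,\ 17.73,\ 75.37,\ 323.0$ for $n=1,\dots,4$.
- $\langle\cosh r\rangle=1.037\,\frac{\sinh2Y_0}{2Y_0}$ and $\langle\cosh2r\rangle=1.155\,\frac{\sinh4Y_0}{4Y_0}$.

At 8 GeV, the term $|X|^2$ in Eq. (5) contributes 16.1, the next two terms 13.1 and the last term $-0.75$. Thus $\langle\mathfrak b\rangle=28.5$. At 9 GeV it is 27.7. The ratio above is then $1.3\times10^{17}g^4/\Delta$ and $8.9\times10^{16}g^4/\Delta$, respectively.

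At Belle II angles the zero is partly filled. We estimate two effects.

- Expanding $S_{1,2}$ one order further gives $X\simeq16\,[\cos\theta^*+E(2-y)/y]^2$ near the zero. This adds about 19 to $\langle\mathfrak b\rangle$ at 8 GeV, and 11 at 9 GeV.
- Soft pair emission from $e^+e^-\to\gamma\gamma$ adds about $4\mu^2\langle\xi(\bar x^{-2}+\bar y^{-2})\rangle$, which is 6 and 20.

These roughly double the background. They are not a complete next-order calculation, so we multiply $\langle\mathfrak b\rangle$ by three.

The remaining term in Eq. (9) is

$$\frac{2\sum\omega^2S}{3\sum\omega^2B}=\frac4{3\sqrt3}\,\frac{g^2M^4(1+2\chi/3)(5/8)^2}{24\,\alpha^2\tau^2\Delta\,\langle\mathfrak b\rangle},$$

which equals 0.39 and 0.75 at the reach. With $\sigma_M=11$ MeV we obtain the third row of Table 1.

## D Further backgrounds in the one-lepton region

The results in this appendix are estimates at leading power in $T/M^2$. They are rough at 3 GeV.

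**Terms without the logarithm.** With weight $w^4$ and no acceptance cut, the part of $\mathfrak b$ independent of $|E/D|$ averages to about 18 times the coefficient of $|E/D|^2$. Integrating over the lost lepton gives

$$\delta\simeq\frac{18}L\,\frac{p_c^2\,s}{\xi\,(M^2+T)^2}\Big\langle\frac{x^4}{\bar x^2}\Big\rangle .$$

Here $\xi\approx0.053$. The average is 13 up to 6 GeV, 16 at 8 GeV and 25 at 9 GeV.

The cut $p_c=40$ MeV is defined at generator level. The detector resolution calls for a window that widens with mass, roughly $p_c=m_a/75$. That choice changes $L/(1+\delta)$ by about 10% or less.

**Light-by-light scattering and misidentification.** A process with an equivalent two-photon cross-section $d\sigma/d\cos\theta^*$, on $0<\cos\theta^*<1$, adds $8\,(d\sigma/d\cos\theta^*)/(\pi g^2M^2)$ to $R$. We include three such processes.

1. Light-by-light scattering gives $2\alpha^4C^2\bar m/(\pi M^2)$. We take $C=\sum N_cQ_f^4=4.26$, which includes charm and $\tau$. The massless amplitudes of Ref. [12] give a helicity average $\bar m=10.7$ at $\cos\theta^*=0$ and $14.9$ at $\cos\theta^*=0.5$. We use 12.5.
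2. Annihilation with two initial-state photons, one of which is taken for the tag with probability $f_1$, gives $f_1\mathcal D(x)\mathcal D(y)\,\pi\alpha^2(1-2w)/(wM^2)$.
3. Compton scattering after initial-state radiation, with the lepton taken for a photon with probability $f_2$, gives $f_2\mathcal D(x)\,\pi\alpha^2(1+1/w)/M^2$.

The function $\mathcal D(x)=x(1+x^2)/[\bar xF(x)]$ is the ratio of the electron and photon splitting functions. We multiply $\mathcal D(x)$ by 1.3 to account for the larger collinear logarithm.

We assume $f_1=3\times10^{-4}$ and $f_2=1.5\times10^{-4}$. These correspond to a percent-level probability of conversion or bremsstrahlung near the beam pipe, times a percent-level probability that the leftover lepton is too soft to be seen.

We cover the interference between tree and loop with

$$|\mathcal M_{\rm tree}+\mathcal M_{\rm loop}|^2\le\tfrac32|\mathcal M_{\rm tree}|^2+3|\mathcal M_{\rm loop}|^2 .$$

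The tree-level background is then multiplied by $K=\frac32+\delta$. With weight $w^4$, the ratio of the added backgrounds to it at $v=v_0$ is

$$\lambda=\frac{0.077}K\Big(\frac x{\mu v_0}\Big)^2\Big[\frac{3\alpha^2C^2\bar m}{\pi^2}+1.3\,\mathcal D(x)\big(1.25f_1\mathcal D(y)+2.75f_2\big)\Big],$$

evaluated at $x=\hat x$ and $y=\mu/\hat x$. The first term alone, without the factors 3 and $K$, is the $\lambda_\gamma$ of Sec. 3.

Repeating the integral over $v$ and including a 50% efficiency replaces $1/(1+\delta)$ in Eq. (12) by

$$\frac9{16K\lambda}\,\ln\frac{1+\lambda}{1+\lambda/9}.$$

This gives the second row of Table 1.

Finally, the $C$-even quarkonia are genuine diphoton peaks, and their mass windows must be vetoed or subtracted in any photon-fusion search. The 3 GeV column lies next to the $\eta_c$ and refers to the continuum only.
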